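\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{mthm}{Meshulam's Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\unc}{\mathfrak{u}}
\newcommand{\bit}{\epsilon}
\newcommand{\hL}[1]{L_{\unc}(#1)}
\newcommand{\zL}[1]{L_{\mathrm{z}}(#1)}
\newcommand{\zpL}[1]{L_{\mathrm{pz}}(#1)}

\begin{document}

\title{Asymptotically Optimal Hazard-Free Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boolean circuit is hazard-free if its output is stable whenever the stable input bits determine the value of the computed function. Jukna [\emph{SIAM J. Discrete Math.}, 35 (2021)] proved that hazard-free circuits with $O(2^n/n)$ gates exist for all Boolean functions of $n$ variables, and asked whether $(1+o(1))2^n/n$ gates suffice. We show that they do. This matches Shannon's lower bound for unrestricted circuits. Then we show that every Boolean function has a hazard-free formula of size $O(n^2\,2.5^n)$ and depth $1.322\,n+O(1)$. This is the first improvement of the base $3$ in Huffman's upper bound of 1957. Finally, answering another question of Jukna, we give a function which has a hazard-free formula of linear size, but requires $2^{\Omega(n)}$ gates in circuits producing no zero-terms, that is, in the circuits to which Eichelberger's classical criterion applies.
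\end{abstract}

\keywords{Hazard-free circuits, Shannon function, formula size, irredundant families of subcubes}

\maketitle

\section{Introduction}

While some inputs of a circuit are switching, its output may flicker, even if the computed function does not depend on how these inputs settle. Such a fault is called a \emph{hazard}. Its standard mathematical model, recalled in Section~\ref{sec:prelim}, evaluates the circuit in a three-valued logic whose third value $\unc$ stands for an unstable bit.

All our circuits are \emph{DeMorgan circuits}. They consist of AND and OR gates of fanin two, and their inputs are variables, negated variables and constants. The \emph{size} is the number of gates, and the \emph{depth} is the length of a longest path. A \emph{formula} is a circuit whose graph is a tree. We write $L(f)$ for the minimum size of a circuit computing $f$, and $\hL{f}$ for the minimum size of a hazard-free one. The \emph{Shannon functions} $L(n)$ and $\hL{n}$ are the maxima of these measures over all functions of $n$ variables.

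Huffman~\cite{Huffman} observed that the OR of all prime implicants of a function has no hazards. Eichelberger~\cite{Eichelberger} proved that a DNF without \emph{zero-terms} (terms containing a variable and its negation) is hazard-free precisely when no prime implicant is missing. Jukna~\cite{Jukna} extended this criterion to all circuits: a circuit is hazard-free precisely when it produces all prime implicants and all prime implicates. For individual functions, avoiding hazards can be very expensive. Ikenmeyer et al.~\cite{IKLLMS} showed that $\hL{f}$ can be exponential while $L(f)$ is polynomial.

But what is the price of hazard-freeness for the \emph{hardest} functions, or for typical ones? Without this requirement, the answer is classical: $L(n)\sim 2^n/n$, by the results of Shannon~\cite{Shannon} and Lupanov~\cite{Lupanov}. Jukna~\cite[Section~7]{Jukna}, following a suggestion of Saurabh, proved that $\hL{n}=O(2^n/n)$, and asked whether $\hL{n}\sim 2^n/n$. The difficulty is that Lupanov's circuit is an OR of pieces, each responsible for about $n$ entries of the truth table, and only \emph{one} gate per piece can be afforded. Such an OR loses the prime implicants which run through several pieces. The usual repair by consensus terms costs several gates per piece.

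For formulas, even the exponential rate is unknown. Counting gives the lower bound $\Omega(2^n/\log n)$~\cite{RS}. The best upper bound so far, $2\cdot 3^n$, is due to Ikenmeyer, Komarath and Saurabh~\cite{IKS}. They obtained it from a hazard-free formula for the multiplexer, and proved that this formula is optimal, so that a better bound needs another construction. London Arazi and Shpilka~\cite{AS} proved the bound $2^{(1+o(1))n}$ for \emph{random} functions, and left the worst case open.

We prove the following.
\begin{enumerate}
\item Every Boolean function of $n$ variables has a hazard-free circuit of size $(1+o(1))2^n/n$ (Theorem~\ref{thm:circuits} in Section~\ref{sec:circuits}). Hence $\hL{n}\sim 2^n/n$, and $\hL{f}\sim L(f)$ for almost all functions~$f$.

\item Every Boolean function of $n$ variables has a hazard-free formula of size $O(n^2\,2.5^n)$ and depth $n\log_2 2.5+O(\log n)$ (Theorem~\ref{thm:formulas} in Section~\ref{sec:formulas}). So far, the best coefficient of $n$ in the depth was $\log_2 3$, given by Huffman's DNF. We do not know whether the base $2.5$ is optimal.

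\item There are functions with hazard-free formulas of size $O(n)$ whose circuits without zero-terms have size $2^{\Omega(n)}$ (Theorem~\ref{thm:zero} in Section~\ref{sec:zero}). This answers the second question in~\cite[Section~7]{Jukna}. It also shows that the circuits covered by Jukna's criterion can be exponentially smaller than those covered by Eichelberger's.
\end{enumerate}

The idea behind the first result can be seen on three bits. Suppose that at most one of them is unstable, and that the stable ones are consistent with $000$ or with $111$. Then the majority of the three bits is stable, and tells us which case occurs. So the subfunctions at these two \emph{antipodal} addresses can be merged without any consensus term. With $k$ bits instead of three, this works as long as fewer than $k/2$ of them are unstable. From $k/2$ unstable bits on, a theorem of Meshulam~\cite{Meshulam} on families of subcubes takes over: only a vanishing fraction of the information in the truth table is relevant for such inputs.

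Section~\ref{sec:prelim} collects the definitions and the known construction of hazard-free multiplexers. Sections~\ref{sec:circuits}, \ref{sec:formulas} and~\ref{sec:zero} can then be read independently of each other. Open problems are listed in Section~\ref{sec:final}.

\section{Preliminaries}
\label{sec:prelim}

We mostly use the notation of~\cite{Jukna}. The two literals of a variable are $x_i^1=x_i$ and $x_i^0=\bar{x}_i$, and AND is often written as juxtaposition. Logarithms are to the base~$2$. The \emph{distance} between Boolean vectors is their Hamming distance.

\subsection{Ternary logic and witnesses}
Order the \emph{stable} bits $0,1$ and the \emph{unstable} bit $\unc$ as $0<\unc<1$. Let AND be the minimum, let OR be the maximum, and let $\bar{\unc}=\unc$. A circuit $F$ then has a value $F(\alpha)$ on every vector $\alpha\in\{0,\unc,1\}^n$. A \emph{resolution} of $\alpha$ is a Boolean vector which agrees with $\alpha$ in all stable positions. The resolutions of $\alpha$ form a subcube $A_\alpha\subseteq\{0,1\}^n$, whose dimension is the number of unstable bits of~$\alpha$.

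For $\bit\in\{0,1\}$, the vector $\alpha$ is an \emph{$\bit$-witness} of a Boolean function $f$ if $f(a)=\bit$ for all $a\in A_\alpha$. A circuit $F$ computing $f$ is \emph{hazard-free} if $F(\alpha)\neq\unc$ for all witnesses $\alpha$ of $f$. We will always verify this in the following form.

\begin{prop}\label{prop:criterion}
A circuit $F$ is a hazard-free circuit for $f$ if and only if $F(\alpha)=\bit$ holds for both $\bit\in\{0,1\}$ and all $\bit$-witnesses $\alpha$ of~$f$.
\end{prop}

\begin{proof}
Resolving unstable inputs never changes a stable value of a gate. So, if $F$ computes $f$, then its value on an $\bit$-witness is $\bit$ or $\unc$. This gives the ``only if'' part. For the ``if'' part, note that every Boolean vector $a$ is an $f(a)$-witness, so the condition forces $F$ to compute~$f$.
\end{proof}

\subsection{Multiplexers}
The next lemma and its corollary restate the consensus construction used in~\cite[Section~7]{Jukna}. \emph{Data inputs} of a circuit are inputs which are never negated. Hence, outputs of other circuits can be fed into them.

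\begin{lem}\label{lem:mux}
For every $r\geq 0$, there is a circuit $M_r$ of size $5(2^r-1)$, with address variables $y_1,\ldots,y_r$ and data inputs $w_b$ for $b\in\{0,1\}^r$, which has the following property. If the address is $\gamma\in\{0,\unc,1\}^r$, and if $w_b=\bit\in\{0,1\}$ for all $b\in A_\gamma$, then $M_r$ outputs $\bit$, whatever ternary values the other data inputs have.
\end{lem}

\begin{proof}
The circuit $M_0$ is its only data input. For $r\geq 1$, let
\[
M_r=\bar{y}_rM^0\lor y_rM^1\lor M^0M^1,
\]
where $M^e$ is a copy of $M_{r-1}$ on the data inputs $w_b$ with $b_r=e$. If $\gamma_r=e$ is stable, then $M^e=\bit$ by induction, and the output is $M^e\lor M^0M^1=M^e$. If $\gamma_r=\unc$, then $M^0=M^1=\bit$, and the output is $\unc\bit\lor\unc\bit\lor\bit=\bit$.
\end{proof}

\begin{cor}\label{cor:sub}
{\rm (i)} Every function $h$ of $m$ variables satisfies $\hL{h}\leq 5\cdot 2^m$.

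{\rm (ii)} Let $f(z,y)$ be a function of $n$ variables, where $z$ consists of $m$ variables. If there are at most $N$ distinct subfunctions $f(z,b)$, $b\in\{0,1\}^{n-m}$, then $\hL{f}\leq 5(2^{n-m}+N2^m)$.
\end{cor}

\begin{proof}
For (i), feed the constants $h(b)$ into $M_m$. For (ii), build one hazard-free circuit for each distinct subfunction, and feed the circuit for $f(z,b)$ into the data input $w_b$ of $M_{n-m}$. If $(\zeta,\gamma)$ is an $\bit$-witness of $f$, then $\zeta$ is an $\bit$-witness of $f(z,b)$ for every $b\in A_\gamma$. So the output is $\bit$, by Lemma~\ref{lem:mux}.
\end{proof}

\section{Size of circuits}
\label{sec:circuits}

The goal of this section is to prove our main result.

\begin{thm}\label{thm:circuits}
Every Boolean function of $n$ variables has a hazard-free circuit of size at most
\[
\frac{2^n}{n}\left(1+O\left(\frac{(\log\log n)^2}{\sqrt{\log n}}\right)\right).
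\]
\end{thm}

Throughout the section, $n$ is sufficiently large, $f$ is a function of $n$ variables, and
\[
k=\lfloor\log n\rfloor,\qquad q=\lceil 2\log\log n\rceil .
\]
Split the first $kq$ variables into $q$ \emph{blocks} $y^1,\ldots,y^q$ of $k$ variables each, and write $y=(y^1,\ldots,y^q)$. The part of an assignment $\gamma$ in the $j$th block is denoted by~$\gamma^j$.

\begin{dfn}\rm
A ternary assignment to $y$, or to all $n$ variables, is \emph{wide} in a block if it has at least $k/2$ unstable bits in this block. It is \emph{narrow} if it is wide in none of the $q$ blocks.
\end{dfn}

Note that a narrow vector may have any number of unstable bits outside the blocks. We will treat all narrow witnesses with about $2^n/n$ gates, and all remaining witnesses with $o(2^n/n)$ gates.

\subsection{Folded multiplexers}
The cube $\{0,1\}^k$ splits into $2^{k-1}$ \emph{antipodal pairs} $\{e,\bar{e}\}$, where $\bar{e}$ is the bitwise complement of $e$. A \emph{class} is a product $K=K_1\times\cdots\times K_q$ of $q$ antipodal pairs. Thus, the Boolean assignments to $y$ split into $2^{kq-q}$ classes of size $2^q$. If the addresses in each class share one data input, then the multiplexer shrinks by a factor of order~$2^q$.

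\begin{lem}\label{lem:fold}
There is a circuit $\Phi$ of size at most $20\cdot 2^{kq-q}$, with address variables $y$ and one data input $w_K$ for each class $K$, which has the following property. If the address is $\gamma\in\{0,\unc,1\}^{kq}$, and if $w_K=\bit\in\{0,1\}$ for all classes $K$ which intersect $A_\gamma$, then $\Phi$ outputs~$\bit$.
\end{lem}

\begin{proof}
We process the blocks one by one. For $j=0,1,\ldots,q$ and all antipodal pairs $K_{j+1},\ldots,K_q$, we define a node $W_j(K_{j+1},\ldots,K_q)$. The nodes $W_0(K_1,\ldots,K_q)$ are the data inputs. For $j\geq 1$, the node $W_j(K_{j+1},\ldots,K_q)$ is the output of a copy of $M_k$ with address $y^j$, whose data input at $e\in\{0,1\}^k$ is
\[
W_{j-1}(\{e,\bar{e}\},K_{j+1},\ldots,K_q).
\]
By Lemma~\ref{lem:mux} and induction on $j$, the node $W_j(K_{j+1},\ldots,K_q)$ has value $\bit$ whenever $K_i$ intersects $A_{\gamma^i}$ for all $i>j$. So we can take $\Phi=W_q$. The number of gates is at most
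\[
5\cdot 2^k\sum_{j=1}^q 2^{(k-1)(q-j)}\leq 10\cdot 2^k\cdot 2^{(k-1)(q-1)}=20\cdot 2^{kq-q}.\qedhere
\]
\end{proof}

The folded multiplexer $\Phi$ does not distinguish between the members of a class. On narrow vectors, they can be distinguished by \emph{stable} signals.

\begin{lem}\label{lem:select}
There are circuits $S_b(y)$, $b\in\{0,1\}^{kq}$, each of size at most $6qn$, with the following property. If $\gamma$ is narrow and $b\in A_\gamma$, then $S_b(\gamma)=1$, and $S_{b'}(\gamma)=0$ for all other members $b'$ of the class of~$b$.
\end{lem}

\begin{proof}
For $e\in\{0,1\}^k$, let $B_e$ be a hazard-free circuit which accepts exactly the vectors at distance less than $k/2$ from $e$. By Corollary~\ref{cor:sub}(i), $5\cdot 2^k\leq 5n$ gates are enough. Let
\[
S_b(y)=B_{b^1}(y^1)\land\cdots\land B_{b^q}(y^q).
\]
Let $\gamma$ be narrow, $b\in A_\gamma$ and $e=b^j$. Every resolution of $\gamma^j$ is at distance less than $k/2$ from $e$, and hence at distance more than $k/2$ from $\bar{e}$. Since the circuits are hazard-free, $B_e(\gamma^j)=1$ and $B_{\bar{e}}(\gamma^j)=0$. It remains to note that $b'$ is complementary to $b$ in at least one block.
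\end{proof}

\subsection{Narrow witnesses}
We now apply Lupanov's idea~\cite{Lupanov} of cutting the truth table into strips and precomputing all functions on each strip. The point is to place every strip inside one class.

\begin{lem}\label{lem:narrow}
There is a circuit $G$ of size $(1+O(1/\log n))2^n/n$ such that $G(\alpha)=\bit$ holds for both $\bit\in\{0,1\}$ and all narrow $\bit$-witnesses $\alpha$ of~$f$.
\end{lem}

\begin{proof}
Let $m=\lfloor\log(n/\log n)\rfloor$, $s=2^m$ and $\ell=\lfloor n/s\rfloor-1$. Then
\[
\frac{n}{2\log n}<s\leq\frac{n}{\log n},\qquad n-2s<\ell s\leq n-s,\qquad \ell\leq 2\log n .
\]
Write the variables as $(y,z,v)$, where $z$ consists of $m$ variables, and $v$ consists of the remaining $r=n-kq-m$ variables. For each of the $2^s$ Boolean functions $h(z)$, fix a hazard-free circuit $H[h]$ of size at most $5s$. Cut every class into $\lceil 2^q/\ell\rceil$ \emph{strips} of at most $\ell$ vectors each. The circuit $G$ is built in three steps.

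\smallskip\noindent\emph{Step} 1. For every strip $P$ and every choice $(h_b)_{b\in P}$ of Boolean functions of $z$, build the circuit
\begin{equation}\label{eq:strip}
\bigvee_{b\in P}S_b(y)\land H[h_b](z).
\end{equation}
There are at most $2^{kq}$ strips, and at most $2^{\ell s}\leq 2^{n-s}$ choices per strip. Each circuit~\eqref{eq:strip} has at most $\ell(6qn+5s+2)\leq n^2$ gates. Since $kq=O(\log n\log\log n)$ and $s>n/(2\log n)$, this step uses at most $n^22^{kq+n-s}\leq 2^n/n^2$ gates.

\smallskip\noindent\emph{Step} 2. Let $f_{b,c}(z)=f(b,z,c)$. For every class $K$ and every $c\in\{0,1\}^r$, build
\[
G_{K,c}(y,z)=\bigvee_{b\in K}S_b(y)\land H[f_{b,c}](z)
\]
as an OR of $\lceil 2^q/\ell\rceil$ of the circuits~\eqref{eq:strip}, one for each strip of $K$. This takes at most $2^q/\ell$ new gates. There are $2^{kq-q+r}=2^n/(s2^q)$ pairs $(K,c)$, so the number of gates in this step is at most
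\[
\frac{2^n}{\ell s}\leq\frac{2^n}{n-2s}=\left(1+O\left(\frac{1}{\log n}\right)\right)\frac{2^n}{n}.
\]

\smallskip\noindent\emph{Step} 3. For every $c\in\{0,1\}^r$, let $\Phi_c$ be a copy of $\Phi$ with data inputs $w_K=G_{K,c}$. Let $G$ be the multiplexer $M_r$ with address $v$ and data inputs $w_c=\Phi_c$. Since $2^q\geq\log^2 n$, the number of gates in this step is at most
\[
20\cdot 2^{kq-q+r}+5\cdot 2^r\leq\frac{25\cdot 2^n}{s2^q}\leq\frac{50\cdot 2^n}{n\log n}.
\]

Thus, $G$ has the claimed size. Now let $\alpha=(\gamma,\zeta,\nu)$ be a narrow $\bit$-witness of $f$. Take any $c\in A_\nu$, any class $K$ which intersects $A_\gamma$, and a vector $b\in K\cap A_\gamma$. By Lemma~\ref{lem:select}, we have $G_{K,c}(\gamma,\zeta)=H[f_{b,c}](\zeta)$. This value is $\bit$, because $\zeta$ is an $\bit$-witness of $f_{b,c}$. By Lemma~\ref{lem:fold}, $\Phi_c$ outputs $\bit$ for every $c\in A_\nu$. Hence $G(\alpha)=\bit$, by Lemma~\ref{lem:mux}.
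\end{proof}

\subsection{Wide witnesses}
A family of subcubes is \emph{irredundant} if each of them contains a vector lying in none of the others. We use the following bound from~\cite{Meshulam}; a short proof was given by Ellis~\cite{Ellis}.

\begin{mthm}
An irredundant family of $d$-dimensional subcubes of $\{0,1\}^k$ has at most $2^k\binom{k}{d}\big/\sum_{i=0}^d\binom{k}{i}$ members.
\end{mthm}

A family of sets \emph{shatters} a set $R$ if every subset of $R$ is the intersection of $R$ with a member of the family. We also use the Sauer--Shelah lemma~\cite{Sauer,Shelah} in its usual form: if $1\leq D\leq N$, and a family of subsets of an $N$-element set shatters no set with more than $D$ elements, then the family has at most $(\mathrm{e}N/D)^D$ members. Let
\[
d=\lceil k/2\rceil\qquad\mbox{and}\qquad\eta=\frac{\log(2k)}{\sqrt{k}}\,.
\]

\begin{lem}\label{lem:count}
At most $2^{\eta 2^k}$ subsets of $\{0,1\}^k$ are (possibly empty) unions of $d$-dimensional subcubes.
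\end{lem}

\begin{proof}
Suppose that these unions shatter a set $R$. For each $a\in R$, some union intersects $R$ exactly in $\{a\}$. One of its subcubes then contains $a$, and contains no other vector of $R$. The $|R|$ subcubes obtained in this way form an irredundant family. Since $\sum_{i=0}^d\binom{k}{i}\geq 2^{k-1}$, Meshulam's theorem gives
\[
|R|\leq 2\binom{k}{d}\leq D:=\frac{2^{k+1}}{\sqrt{k}}.
\]
By the Sauer--Shelah lemma, the logarithm of the number of unions is at most
\[
D\log\frac{\mathrm{e}\sqrt{k}}{2}=\frac{2^k}{\sqrt{k}}\log\frac{\mathrm{e}^2k}{4}\leq\eta 2^k.\qedhere
\]
\end{proof}

Since $\eta$ tends to zero, we can afford to lose a constant factor when treating wide witnesses.

\begin{lem}\label{lem:wide}
For every $j\in\{1,\ldots,q\}$ and $\bit\in\{0,1\}$, there is a circuit $F_j^{\bit}$ of size $O(\eta 2^n/n)$ such that
\begin{enumerate}
\item[\rm (a)] $F_j^{\bit}(\alpha)=\bit$ for all $\bit$-witnesses $\alpha$ of $f$ which are wide in the $j$th block;
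\item[\rm (b)] $F_j^{\bit}(\alpha)=\bar{\bit}$ for all $\bar{\bit}$-witnesses $\alpha$ of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the union of the subcubes $A_\beta$ over all $\bit$-witnesses $\beta$ of $f$ which have exactly $d$ unstable bits, all of them in the $j$th block. Let $g$ be the Boolean function with $g^{-1}(\bit)=U$. We claim that any hazard-free circuit for $g$ satisfies (a) and~(b).

Let $\alpha$ be as in (a). Choose $d$ unstable positions of $\alpha$ in the $j$th block, and resolve the other unstable bits in all possible ways. This covers $A_\alpha$ by subcubes $A_\beta$ of the above form. So $\alpha$ is an $\bit$-witness of $g$, and (a) follows. Since $U\subseteq f^{-1}(\bit)$, every $\bar{\bit}$-witness of $f$ is an $\bar{\bit}$-witness of $g$, and (b) follows.

It remains to bound $\hL{g}$. Let $p$ be the largest integer with $\eta 2^p\leq n/2$. For large $n$, we have $k\leq p\leq 2\log n$ and $2^{-p}<4\eta/n$. Take any $p$ variables which include the $j$th block. If all variables outside this block are fixed, then $U$ turns into a union of $d$-dimensional subcubes of $\{0,1\}^k$. A subfunction of $g$ on the chosen $p$ variables is therefore determined by a sequence of $2^{p-k}$ such unions. By Lemma~\ref{lem:count}, there are at most $2^{\eta 2^p}\leq 2^{n/2}$ distinct subfunctions. Corollary~\ref{cor:sub}(ii) now yields
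\[
\hL{g}\leq 5\big(2^{n-p}+2^{n/2}2^p\big)\leq\frac{20\eta\,2^n}{n}+5n^22^{n/2}=O\left(\frac{\eta\,2^n}{n}\right).\qedhere
\]
\end{proof}

\subsection{The Shannon function}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Combine the circuits of Lemmas~\ref{lem:narrow} and~\ref{lem:wide} into
\[
F=\big(G\lor F_1^1\lor\cdots\lor F_q^1\big)\land F_1^0\land\cdots\land F_q^0 .
\]

Let $\alpha$ be a $1$-witness of $f$. By Lemma~\ref{lem:wide}(b), all $F_j^0$ output $1$ on $\alpha$. If $\alpha$ is narrow, then $G(\alpha)=1$. If $\alpha$ is wide in the $j$th block, then $F_j^1(\alpha)=1$. In both cases, $F(\alpha)=1$.

Now let $\alpha$ be a $0$-witness of $f$. If $\alpha$ is wide in the $j$th block, then $F_j^0(\alpha)=0$. If $\alpha$ is narrow, then $G(\alpha)=0$, and all $F_j^1$ output $0$ by Lemma~\ref{lem:wide}(b). In both cases, $F(\alpha)=0$.

By Proposition~\ref{prop:criterion}, $F$ is a hazard-free circuit for $f$. Its size is
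\[
\left(1+O\left(\frac{1}{\log n}\right)+O(q\eta)\right)\frac{2^n}{n},\qquad\mbox{where}\quad q\eta=O\left(\frac{(\log\log n)^2}{\sqrt{\log n}}\right).\qedhere
\]
\end{proof}

Shannon's counting argument shows that $L(f)\geq(1-o(1))2^n/n$ for all but a vanishing fraction of the functions of $n$ variables; see~\cite{Shannon} and \cite[Chapter~4]{Wegener}. Since $L(f)\leq\hL{f}$, we obtain the answer to the third question in~\cite[Section~7]{Jukna}.

\begin{cor}\label{cor:shannon}
We have $\hL{n}\sim 2^n/n$. Moreover, $\hL{f}=(1+o(1))L(f)$ holds for almost all Boolean functions $f$ of $n$ variables.
\end{cor}

\begin{rem}
The two halves of the proof meet exactly at $k/2$. For even $k$, the vector $0^{k/2}\unc^{k/2}$ has the resolution $0^k$, and $\unc^{k/2}1^{k/2}$ has the antipodal resolution $1^k$. But these two ternary vectors also have a common resolution, so no circuit takes different stable values on them. Hence, Lemma~\ref{lem:select} fails if $k/2$ unstable bits are allowed. On the other hand, for every fixed $0<\delta<1/2$, there are irredundant families of $\Omega(2^k)$ subcubes of dimension $\lfloor\delta k\rfloor$~\cite{Ellis}. Distinct subfamilies have distinct unions, so for this dimension, Lemma~\ref{lem:count} fails with any $\eta=o(1)$.
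\end{rem}

\section{Formulas and depth}
\label{sec:formulas}

Multiplexers are of little use for formulas: a hazard-free formula for the multiplexer with $n$ address bits needs $2\cdot 3^n-1$ leaves~\cite{IKS}. We now show that every individual function of $n$ variables is exponentially easier.

\begin{thm}\label{thm:formulas}
Every Boolean function of $n$ variables has a hazard-free formula of size $O(n^2\,2.5^n)$ and depth at most $n\log 2.5+2\log n+O(1)$.
\end{thm}

Our starting point is an idea of London Arazi and Shpilka~\cite{AS}. They showed that one obtains a hazard-free formula by combining formulas for the hazard derivatives (introduced in~\cite{IKLLMS}) at any set of points which hits all maximal subcubes of $f^{-1}(0)$. We truncate the derivatives by thresholds, choose the points at random for each dimension, and bound the size of the derivatives \emph{on average}.

Fix a function $f$ of $n\geq 2$ variables. For $a,b\in\{0,1\}^n$, let $[a,b]$ be the smallest subcube containing both vectors, and let
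\[
t_{a,b}=\bigwedge_{i\colon a_i\neq b_i}x_i^{a_i}.
\]
Say that $a\in f^{-1}(1)$ is \emph{visible} from $b\in f^{-1}(0)$ if $a$ is the only vector in $[a,b]$ accepted by $f$. In this case, the subcube $[a,b]$ determines $a$, and then also determines $b$ as the opposite corner. So the number $V_p$ of visible pairs $(a,b)$ at distance $p$ is at most the number of $p$-dimensional subcubes:
\begin{equation}\label{eq:visible}
V_p\leq\binom{n}{p}2^{n-p}.
\end{equation}

By a theorem of Valiant~\cite{Valiant}, majority has monotone formulas of logarithmic depth. Substituting constants, we obtain a constant $c$ such that, for every $d\in\{0,\ldots,n\}$, the function ``more than $d$ of the $n$ inputs are $1$'' has a monotone formula of depth at most $c\log n$. Let $T_{b,d}$ be this formula applied to the literals $x_1^{1-b_1},\ldots,x_n^{1-b_n}$. Minimum and maximum respect the order $0<\unc<1$. Hence, $T_{b,d}$ outputs $1$ if more than $d$ of these literals have value $1$, and outputs $0$ if at most $d$ of them have a nonzero value. For $b\in f^{-1}(0)$, let
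\[
D_{b,d}=T_{b,d}\lor\bigvee_a t_{a,b},
\]
where $a$ ranges over the vectors visible from $b$ at distance at most~$d$.

\begin{lem}\label{lem:local}
Let $b\in f^{-1}(0)$ and $0\leq d\leq n$.
\begin{enumerate}
\item[\rm (i)] $D_{b,d}(\alpha)=1$ for every $1$-witness $\alpha$ of $f$.
\item[\rm (ii)] $D_{b,d}(\beta)=0$ for every $0$-witness $\beta$ of $f$ which has $d$ unstable bits and satisfies $b\in A_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a'$ be the resolution of $\alpha$ which agrees with $b$ in the unstable positions of $\alpha$. Then $f(a')=1$, and every literal of $t_{a',b}$ has value $1$ on $\alpha$. Among the accepted vectors in $[a',b]$, let $a$ be one nearest to $b$. Then $a$ is visible from $b$, and $t_{a,b}$ is a subterm of $t_{a',b}$. If the distance between $a$ and $b$ is at most $d$, then $t_{a,b}$ occurs in $D_{b,d}$ and has value $1$. Otherwise, $T_{b,d}(\alpha)=1$.

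(ii) The literal $x_i^{1-b_i}$ has value $0$ in each of the $n-d$ stable positions $i$ of $\beta$. So $T_{b,d}(\beta)=0$. An accepted vector $a$ lies outside $A_\beta$, and hence differs from $b$ in a stable position of $\beta$. So $t_{a,b}(\beta)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
Let $N_d(b)$ be the number of terms $t_{a,b}$ in $D_{b,d}$, and let $w_d(b)=n^c+nN_d(b)$. Then $D_{b,d}$ has at most $w_d(b)$ leaves, and
\[
\sum_{b\in f^{-1}(0)}w_d(b)\leq E_d:=n^c2^n+n\sum_{p\leq d}V_p .
\]

Fix $d$, and put each vector of $f^{-1}(0)$ into a random set $Z_d$ independently with probability $\min\{1,3n2^{-d}\}$. If $\beta$ is a $0$-witness with $d$ unstable bits, then $Z_d$ misses $A_\beta$ with probability at most $\mathrm{e}^{-3n}$. So $Z_d$ misses at least one such subcube with probability at most $3^n\mathrm{e}^{-3n}<1/2$. By Markov's inequality,
\[
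\sum_{b\in Z_d}w_d(b)\leq 6n2^{-d}E_d
\]
holds with probability at least $1/2$. We can therefore fix a set $Z_d$ which satisfies this inequality and intersects all these subcubes. Let
\[
F=\bigwedge_{d=0}^n\ \bigwedge_{b\in Z_d}D_{b,d},
\]
where an empty AND is the constant $1$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:criterion}, $F$ is a hazard-free formula for $f$. It has at most $W=\sum_d\sum_{b\in Z_d}w_d(b)$ gates. Using $\sum_{d\geq p}2^{-d}\leq 2\cdot 2^{-p}$ and~\eqref{eq:visible}, we get
\[
W\leq 12n^{c+1}2^n+12n^2\sum_{p=0}^n\binom{n}{p}2^{n-p}2^{-p}
=12n^{c+1}2^n+12n^2\,2.5^n=O(n^2\,2.5^n).
\]

By Kraft's inequality, formulas of depths $h_1,h_2,\ldots$ can be joined by a binary tree of AND gates, or of OR gates, into a formula of depth at most $\lceil\log\sum_i2^{h_i}\rceil$. Each term $t_{a,b}$ has a formula of depth at most $\log(2n)$. So $D_{b,d}$ can be arranged to have depth at most $\log w_d(b)+2$. Then $F$, unless it is the constant $1$, can be arranged to have depth at most $\log W+3$. This does not change the size.
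\end{proof}

\section{The power of zero-terms}
\label{sec:zero}

In this section, a term is a set of literals. Each node of a circuit \emph{produces} a set of terms. A literal produces itself, the constant $1$ produces the empty term, and the constant $0$ produces nothing. An OR gate produces the terms of both its predecessors. An AND gate produces all unions $t_1\cup t_2$ of a term of its first and a term of its second predecessor. The circuit computes the OR of the terms produced at its output.

Following~\cite{Jukna}, let $\zL{f}$ be the minimum size of a circuit for $f$ whose output produces no zero-terms. Such circuits were studied by Sengupta and Venkateswaran~\cite{SV} under the name of non-cancellative circuits. In $\zpL{f}$, the circuit must also produce all prime implicants of $f$. Then $\zL{f}\leq\zpL{f}$, and Eichelberger's criterion gives $\hL{f}\leq\zpL{f}$. Jukna asked how large $\zpL{f}/\hL{f}$ can be. Huffman's DNF shows that this ratio is at most $2^{O(n)}$, and the next theorem shows that $2^{\Omega(n)}$ is attained.

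Take a family of $3$-regular expander graphs (see, e.g.,~\cite{HLW}). That is, for a constant $\delta>0$ and infinitely many $m$, take a $3$-regular graph on $\{1,\ldots,m\}$ in which at least $\delta|I|$ edges leave every set $I$ of at most $m/2$ vertices. Let $n=2m$. For $x,y\in\{0,1\}^m$, let
\[
f_n(x,y)=1\quad\mbox{if and only if}\quad x=y\ \mbox{ and }\ x_i\lor x_j=1\ \mbox{ for all edges }\{i,j\}.
\]
Note that no two accepted vectors are at distance~$1$.

\begin{thm}\label{thm:zero}
The function $f_n$ has a hazard-free formula of size $O(n)$, but $\zL{f_n}=2^{\Omega(n)}$.
\end{thm}

Vertex covers of expanders were used by Bova, Capelli, Mengel and Slivovsky~\cite{BCMS}, building on work of Razgon, to prove strongly exponential lower bounds for circuits in which the two inputs of each AND gate have disjoint sets of variables. The counting part of our proof follows their approach. The next lemma replaces the disjointness assumption.

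\begin{lem}\label{lem:rect}
Let $m\geq 3$, and suppose that $f_n$ has a circuit of size $s$ which produces no zero-terms. Then $f_n^{-1}(1)$ is a union of at most $s$ sets $R$, each with the following property. There is a set $X$ of variables, containing more than $m/3$ and at most $2m/3$ of the $x$-variables, such that for all $a,b\in R$, the vector which agrees with $a$ on $X$ and with $b$ outside $X$ is accepted.
\end{lem}

\begin{proof}
A term produced at the output contains exactly one literal of each variable. Indeed, it is not a zero-term, and a missing variable would give two accepted vectors at distance $1$. So we can identify these terms with the accepted vectors.

For a node $g$, let $T_g$ be the set of terms produced at $g$. Let $C_g$ be the set of all terms $c$ such that $t\cup c$ is produced at the output for \emph{every} $t\in T_g$. Let $R_g=\{t\cup c\colon t\in T_g,\ c\in C_g\}$. The \emph{weight} of a term is the number of $x$-variables in it. Call a gate $g$ \emph{balanced} if some term in $T_g$ has weight more than $m/3$ and at most $2m/3$. We show that the sets $R_g$ of balanced gates are as required.

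Take an accepted vector $a$. We walk from the output towards the inputs, keeping a representation $a=t\cup c$ with $t\in T_g$ and $c\in C_g$ at the current node $g$. Initially, $t=a$ and $c=\emptyset$. At an OR gate, move to a predecessor which produces $t$. At an AND gate, we have $t=t_1\cup t_2$, where $t_1$ and $t_2$ are produced at the two predecessors and, say, $t_1$ is at least as heavy as $t_2$. Move to the predecessor producing $t_1$, and replace $(t,c)$ by $(t_1,c\cup t_2)$. In each step, the weight of $t$ drops by a factor of at most $2$. Stop as soon as it is at most $2m/3$. It is then more than $m/3\geq 1$, so $g$ is not an input. Thus, $g$ is a balanced gate and $a\in R_g$.

Now let $g$ be balanced because of a term $t_0\in T_g$, and let $X$ be the set of all variables of $t_0$. For every $c\in C_g$, the term $t_0\cup c$ is produced at the output. Hence, $c$ contains all variables outside $X$, and its literals on variables in $X$ belong to $t_0$. Take $a=t\cup c$ and $b=t'\cup c'$ in $R_g$, and consider the accepted vector $t\cup c'$. Outside $X$, it agrees with $c'$, and hence with $b$. On the variables of $t$, it agrees with $a$. A variable in $X$ which is missing in $t$ must occur in both $c$ and $c'$, and it has the same sign there as in $t_0$. So $t\cup c'$ agrees with $a$ on all of~$X$.
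\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
For the upper bound, take the formula
\[
F=\bigwedge_{i=1}^m\big(x_iy_i\lor\bar{x}_i\bar{y}_i\big)\land\bigwedge_{\text{edges }\{i,j\}}\big(x_iy_i\lor x_jy_j\big).
\]
It has size $O(n)$ and computes $f_n$. All $1$-witnesses of $f_n$ are Boolean vectors, so $F$ outputs $1$ on them. It remains to show that a ternary vector $\alpha$ with $F(\alpha)\neq 0$ is not a $0$-witness. Let $a_i=1$ if the term $x_iy_i$ is nonzero on $\alpha$, and let $a_i=0$ otherwise. In the latter case, the term $\bar{x}_i\bar{y}_i$ is nonzero on $\alpha$. So $(a,a)$ is a resolution of $\alpha$. The second part of $F$ ensures that $a_i\lor a_j=1$ for all edges. Thus, $f_n(a,a)=1$.

For the lower bound, define a random accepted vector $(a,a)$ as follows. Mark each vertex independently with probability $1/2$, and let $a_i=0$ if and only if $i$ is marked and none of its three neighbors is marked. No edge gets two zeros, and $a_i=0$ holds with probability $1/16$.

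Let $R$ and $X$ be as in Lemma~\ref{lem:rect}, and let $J$ be the set of all vertices $i$ such that $x_i=1$ in every vector of $R$. There are at least $\delta m/3$ edges $\{i,j\}$ with $x_i\in X$ and $x_j\notin X$. Each of them has an endpoint in $J$, for otherwise the lemma would give an accepted vector with $x_i=x_j=0$. Hence, $|J|\geq\delta m/9$. At most $10$ vertices are reachable from a vertex by paths of length at most two. So we can greedily choose at least $\delta m/90$ vertices of $J$ whose closed neighborhoods are disjoint. The bits $a_i$ of these vertices are independent, and therefore
\[
\Pr\big[(a,a)\in R\big]\leq(15/16)^{\delta m/90}.
\]
Since at most $s$ such sets $R$ cover all accepted vectors, $s\geq(16/15)^{\delta m/90}=2^{\Omega(n)}$.
\end{proof}

\section{Final remarks}
\label{sec:final}

Theorem~\ref{thm:zero} and Corollary~\ref{cor:shannon} answer the second and the third of the three questions in~\cite[Section~7]{Jukna}. The first one concerns the gap between $\hL{f}$ and the monotone complexity of $f^{\triangledown}(x)=\bigvee_{z\leq x}f(z)$. This gap reaches the largest possible order $2^n/n$ for a trivial reason. If $f=x_1x_2\,h(x_3,\ldots,x_n)$, where $h(0,\ldots,0)=1$ and $L(h)=\Omega(2^n/n)$, then $f^{\triangledown}=x_1x_2$. A more demanding version of this gap, for formulas, is studied in~\cite{AS}.

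Two problems are left open by our upper bounds.
\begin{enumerate}
\item Does every Boolean function have a hazard-free formula of size $2^{(1+o(1))n}$? Theorem~\ref{thm:formulas} and the counting bound only place the base of the exponent between $2$ and $2.5$.

\item What is the second-order term of $\hL{n}$? For unrestricted circuits, Lupanov's construction has relative error $O(\log n/n)$. The error in Theorem~\ref{thm:circuits} is much larger, and its main part comes from the wide witnesses.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCMS}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky, \emph{A strongly exponential separation of DNNFs from CNF formulas}, arXiv:1411.1995.

\bibitem{Eichelberger}
E.~B. Eichelberger, \emph{Hazard detection in combinational and sequential switching circuits}, IBM J. Res. Develop. 9 (1965), 90--99.

\bibitem{Ellis}
D.~Ellis, \emph{Irredundant families of subcubes}, Math. Proc. Cambridge Philos. Soc. 150 (2011), 257--272; arXiv:1003.2960.

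\bibitem{HLW}
S.~Hoory, N.~Linial, and A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{Huffman}
D.~A. Huffman, \emph{The design and use of hazard-free switching networks}, J. ACM 4 (1957), 47--62.

\bibitem{IKLLMS}
C.~Ikenmeyer, B.~Komarath, C.~Lenzen, V.~Lysikov, A.~Mokhov, and K.~Sreenivasaiah, \emph{On the complexity of hazard-free circuits}, J. ACM 66:4 (2019), Article 25.

\bibitem{IKS}
C.~Ikenmeyer, B.~Komarath, and N.~Saurabh, \emph{Karchmer--Wigderson games for hazard-free computation}, Proc. 14th ITCS, 2023; arXiv:2107.05128.

\bibitem{Jukna}
S.~Jukna, \emph{Notes on hazard-free circuits}, SIAM J. Discrete Math. 35 (2021), 770--787; arXiv:2012.10976.

\bibitem{AS}
L.~London Arazi and A.~Shpilka, \emph{On the complexity of hazard-free formulas}, Proc. 52nd ICALP, LIPIcs 334 (2025), Article 115; arXiv:2411.09026.

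\bibitem{Lupanov}
O.~B. Lupanov, \emph{A method of circuit synthesis}, Izv. VUZ Radiofizika 1 (1958), 120--140.

\bibitem{Meshulam}
R.~Meshulam, \emph{On families of faces in discrete cubes}, Graphs Combin. 8 (1992), 287--289.

\bibitem{RS}
J.~Riordan and C.~E. Shannon, \emph{The number of two-terminal series-parallel networks}, J. Math. Phys. 21 (1942), 83--93.

\bibitem{Sauer}
N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.

\bibitem{SV}
R.~Sengupta and H.~Venkateswaran, \emph{Non-cancellative Boolean circuits: a generalization of monotone Boolean circuits}, Theoret. Comput. Sci. 237 (2000), 197--212.

\bibitem{Shannon}
C.~E. Shannon, \emph{The synthesis of two-terminal switching circuits}, Bell System Tech. J. 28 (1949), 59--98.

\bibitem{Shelah}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. 41 (1972), 247--261.

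\bibitem{Valiant}
L.~G. Valiant, \emph{Short monotone formulae for the majority function}, J. Algorithms 5 (1984), 363--366.

\bibitem{Wegener}
I.~Wegener, \emph{The Complexity of Boolean Functions}, Wiley--Teubner, 1987.

\end{thebibliography}

\end{document}
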